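\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}{\mathrm{KL}}

\title[Edge randomness and the local barrier]{A little edge randomness breaks the local barrier for independent sets and colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Local algorithms find independent sets of density about $(\log d)/d$ in $d$-regular graphs of large girth, and no more. Random regular graphs have independent sets twice as large. We show that this doubling occurs in random subgraphs of any locally sparse graph. Let $G$ have maximum degree $d$ and codegree at most $d/\log^4 d$, and keep each edge with probability $p$. For $p \leq 0.715$ the resulting graph has independence ratio at least $(2-o(1))(\log d)/(pd)$, which is best possible. For every $p<1$ we obtain a constant larger than $1$. It follows that local algorithms are at best half-optimal on almost every $2$-lift of every regular graph of large degree and large girth.

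We prove the corresponding bounds for the chromatic number of $n$-vertex graphs with $\log n \leq d^{o(1)}$. In this range we also show, with no assumption on codegrees, that the complete graph asymptotically maximizes the chromatic number of a random subgraph among all graphs of maximum degree $d$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Two densities govern independent sets in sparse graphs of large degree $d$. The first is $(\log d)/d$, which greedy procedures achieve in every triangle-free graph. The second is $2(\log d)/d$, the independence ratio of a random graph. In this paper we ask how random a graph has to be before it reaches the second value. We find that it suffices to start from an arbitrary graph with small codegrees and delete $29\%$ of its edges at random. Deleting any fixed positive fraction already improves on the first value by a constant factor.

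The bound $(1-o(1))(\log d)/d$ for triangle-free graphs is due to Shearer \cite{She}, who sharpened a theorem of Ajtai, Koml\'{o}s and Szemer\'{e}di \cite{AKS}. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} proved the same bound when all codegrees are at most $d$ divided by a suitable power of $\log d$. For colourings the analogous bound is $(1+o(1))\,d/\log d$. It was proved by Kim \cite{Kim} for girth five and by Molloy \cite{Mol} for triangle-free graphs, following Johansson \cite{Joh}. Whether these bounds can be improved by a factor of two, or by any constant factor, is a well-known open problem, even for graphs of very large girth; see \cite{DJPR} and \cite[Section 2]{Mor}.

There is a reason why the constant has not moved. Gamarnik and Sudan \cite{GS} showed that local algorithms are suboptimal on random regular graphs, refuting a conjecture of Hatami, Lov\'{a}sz and Szegedy \cite{HLS}. Rahman and Vir\'{a}g \cite{RV} then proved that factor of i.i.d.~independent sets in the $d$-regular tree have density at most $(1+o(1))(\log d)/d$. Thus no local construction improves the constant in Shearer's bound.

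The value $2(\log d)/d$ is reached by nonconstructive arguments in specific ensembles. These include dense random graphs \cite{Bol}, sparse Erd\H{o}s-R\'{e}nyi graphs \cite{Fri, Luc} and random regular graphs \cite{FL}. Amit, Linial and Matou\v{s}ek \cite{ALM} began the study of these questions for random lifts of a fixed graph, with the number of sheets tending to infinity. In all of these models, a given pair of vertices is adjacent with small probability or the underlying graph is complete, and moments can be computed explicitly.

Here the underlying graph $G$ is chosen by an adversary, and we study the random subgraph $G_p$ that keeps each edge with a fixed probability $p$. The degree of $G_p$ is about $pd$ or less. If $G$ has codegree at most $d/\log^4 d$, we prove that $G_p$ has independence ratio at least $(c(p)-o(1))(\log d)/(pd)$. The constant $c(p)$ equals the optimal value $2$ for $p \leq 0.715$, and it exceeds $1$ for all $p<1$. It approaches $1$ very slowly: deleting one edge in a million gives a constant above $1.25$. The case $p=1/2$ says that the factor of two is attained by almost all spanning subgraphs of $G$. It also implies that the gap found in \cite{RV} for random regular graphs is present in almost every $2$-lift of every regular graph of large degree and large girth.

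We also treat the chromatic number. If $\log n \leq d^{o(1)}$, where $n$ is the number of vertices, then $G_p$ can be coloured with $(1+o(1))\,pd/(c(p)\log d)$ colours. For $p \leq 0.715$ and girth five this is half of what the theorems of Kim and Molloy give. Without any assumption on codegrees, we show in the same range that
\[ \chi(G_p) \leq (1+o(1))\,\frac{d\,\log(1/(1-p))}{2\log d}\,. \]
For the complete graph this is the theorem of Bollob\'{a}s \cite{Bol}, so the bound is sharp.

The main difficulty is that the independent sets we seek are larger than any that $G$ is known to contain. They are sparse subsets of $G$ whose few edges happen to be deleted, and such luck is exponentially unlikely for any one set. We build a large family of sparse sets by a local process, in which late vertices have few choices and early vertices have many. We then show that the spare entropy of the early vertices pays for the deletion of their edges to the late ones.

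We do not settle the problem for a fixed graph, which is the case $p=1$. For triangle-free graphs with large codegrees we only obtain the bound that holds for all graphs. It improves on Shearer's constant when $p \leq 0.796$.

\subsection{Organization of the paper}

Section \ref{sec:indep} states the main result on independent sets, Theorem \ref{thm:indep}, and its consequence for lifts. The key estimate is Theorem \ref{thm:key} in Section \ref{sec:key}, which provides a random colouring whose independent copies share few monochromatic edges. We deduce Theorem \ref{thm:indep} from it in Section \ref{sec:deduce}, and we prove it in Section \ref{sec:process}. Section \ref{sec:chromatic} contains the statement and proof of Theorem \ref{thm:chromatic} on the chromatic number.

\section{Independent sets in random subgraphs} \label{sec:indep}

All graphs are finite and simple, and logarithms are natural. We write $\alpha(H)$ for the independence number of $H$ and $\chi(H)$ for its chromatic number. The \textbf{codegree} of a graph is the largest number of common neighbours of two distinct vertices. For a graph $G=(V,E)$ and $0<p<1$, let $G_p$ be the spanning subgraph that contains each edge of $G$ independently with probability $p$. Throughout,
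\[ \ell = \log d, \qquad L = \log\frac{1}{1-p}, \qquad \psi(\theta) = 1-\theta+\theta\log\theta \quad (0 \leq \theta \leq 1). \]

The function $\psi$ decreases from $1$ to $0$, so the equation $\psi(\theta) = L\theta$ has a unique root $\theta_p \in (0,1)$. Let $p_0 = 0.7153\ldots$ be the root of $p = 2(1-p)L$ in $(0,1)$. Since $\psi(1-p) = p-(1-p)L$, we have $\theta_p \leq 1-p$ exactly when $p \leq p_0$. Define
\[ c(p) = \begin{cases} 2 & \text{if } p \leq p_0, \\ p/\psi(\theta_p) & \text{if } p > p_0. \end{cases} \]
If $p>p_0$ then $\psi(\theta_p) < \psi(1-p) < p$. Hence $c(p)>1$ for every $p<1$. For instance, $c(0.99) > 1.6$ and $c(1-10^{-6}) > 1.25$. As $p \to 1$ one has $\theta_p \sim 1/L$ and $c(p)-1 \sim (\log L)/L$.

\begin{thm} \label{thm:indep}
For all $p, \eps \in (0,1)$ there is a $d_0$ with the following property. Let $d \geq d_0$ and let $G$ be a graph on $n$ vertices with maximum degree at most $d$. Then each of the following holds with probability at least $1-e^{-\eps^2 n/8}$.
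\begin{enumerate}
\item With no further assumption on $G$,
\[ \frac{\alpha(G_p)}{n} \geq (1-\eps)\,\frac{2\log d}{Ld}\,. \]
\item If the codegree of $G$ is at most $d/\log^4 d$, then
\[ \frac{\alpha(G_p)}{n} \geq (1-\eps)\,c(p)\,\frac{\log d}{pd}\,. \]
\end{enumerate}
\end{thm}

\paragraph{\textbf{Example: The constants are sharp}} If $G$ is the complete graph on $d+1$ vertices, the first moment method gives $\alpha(G_p) \leq (2+o(1))(\log d)/L$ with high probability. So (1) is sharp for every $p$. Next, let $G$ be an Erd\H{o}s-R\'{e}nyi graph with $d^2$ vertices and average degree $(1-\eps)d$. With high probability it satisfies the hypotheses of (2). The graph $G_p$ is again an Erd\H{o}s-R\'{e}nyi graph, and its independence ratio is at most $(2+o(1))(\log d)/((1-\eps)pd)$. So (2) is sharp for $p \leq p_0$.

\paragraph{\textbf{From subgraphs to lifts}} A \textbf{random $2$-lift} $\tilde G$ of $G$ has vertex set $V \times \{0,1\}$. For each edge $uv$ of $G$ we independently choose one of the two perfect matchings between $\{u\}\times\{0,1\}$ and $\{v\}\times\{0,1\}$, with equal probability. If $G$ is $d$-regular then so is $\tilde G$, and the girth of $\tilde G$ is at least that of $G$.

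The sheet $V \times \{0\}$ induces a copy of $G_{1/2}$. As $c(1/2)=2$, Theorem \ref{thm:indep} gives an independent set of size $(1-\eps)\,4n(\log d)/d$ in this sheet. The lift has $2n$ vertices, so we obtain the following.

\begin{cor} \label{cor:lifts}
Let $\eps \in (0,1)$ and let $d$ be sufficiently large. For every $d$-regular graph $G$ on $n$ vertices with codegree at most $d/\log^4 d$, all but an $e^{-\eps^2 n/8}$ fraction of the $2$-lifts of $G$ have independence ratio at least $(1-\eps)\,2(\log d)/d$.
\end{cor}

Consider any sequence of $d$-regular graphs whose girth tends to infinity. On their lifts, a local algorithm of fixed radius eventually has the same expected density as a factor of i.i.d.~independent set in the $d$-regular tree. By the main theorem of \cite{RV}, this density is at most $(1+\eps)(\log d)/d$ for large $d$. Hence on almost all of these lifts, local algorithms reach at most a $1/2+O(\eps)$ fraction of the optimum.

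\subsection{Key estimate for the overlap of two random colourings} \label{sec:key}

It is convenient to construct many independent sets at once. A \textbf{partial $q$-colouring} is a map $\phi : V \to \{0,1,\ldots,q\}$, and $v$ is \textbf{blank} if $\phi(v)=0$. Let $M(\phi)$ be the set of edges of $G$ whose ends have the same nonzero colour. For $U \subset V$, let $M_U(\phi)$ consist of those edges of $M(\phi)$ with both ends in $U$. We say that $\phi$ is \textbf{proper} on a subgraph $H$ of $G$ if $H$ contains no edge of $M(\phi)$.

Call a pair $(\theta,a)$ with $0<\theta\leq 1$ and $a>0$ \textbf{admissible} if
\begin{equation} \label{eqn:admissible}
\psi(\theta) \leq L\theta \qquad \text{and} \qquad a\,\big(\psi(\theta)+L\theta\big) < 2.
\end{equation}
The pair $(1,a)$ is admissible for $a<2/L$. If $p \leq p_0$ then $(1-p,a)$ is admissible for $a<2/p$. If $p>p_0$ then $(\theta_p,a)$ is admissible for $a<1/\psi(\theta_p)$. Thus every $a < c(p)/p$ belongs to an admissible pair.

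From now on $p$ and an admissible pair $(\theta,a)$ are fixed. The notation $o(1)$ refers to the limit $d \to \infty$, and is uniform in the graph and in all choices of vertices, vertex sets and colours.

\begin{thm} \label{thm:key}
Let $G$ have maximum degree at most $d$, and let $q = \lceil d/(a\ell) \rceil$. If $\theta<1$, assume that the codegree of $G$ is at most $2d/\ell^4$. For large $d$ there is a random partial $q$-colouring $\phi$ with the following properties.
\begin{enumerate}
\item[(a)] $\pr{\phi(v)=0} = o(1)$ for every vertex $v$.
\item[(b)] If $\phi'$ is an independent copy of $\phi$, then for every $U \subset V$,
\[ \E{e^{L\,|M_U(\phi) \cap M_U(\phi')|}} \leq e^{\xi |U|}, \qquad \text{where } \xi = o(1). \]
\end{enumerate}
\end{thm}

The colouring $\phi$ is far from proper on $G$. A typical vertex of degree $d$ has about $\theta a \ell$ neighbours of its own colour. Property (b) will imply that deleting all of these edges is almost invisible in $G_p$.

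\paragraph{\textbf{Relation to the approach of Frieze and {\L}uczak}} In \cite{Fri, Luc, FL} a second moment computation produces the desired object with small probability, and a concentration inequality boosts that probability. We use the same outline. Our second moment is phrased through a planted model, as in \cite{AC} and \cite{MNSZ}, and the boosting is done by Marton's coupling \cite{Mar}.

Taking all colourings with equal weight corresponds to $\theta=1$, and gives the constant $2/L$. To reach $2/p$ we must favour colourings with unusually few monochromatic edges. We do so with a multiplicative weight process of the kind used by Johansson \cite{Joh} and by Martinsson and Steiner \cite{MS}. In their processes a chosen vertex forbids its colour to its neighbours. In ours it only discounts that colour by the factor $\theta$.

The role of \eqref{eqn:admissible} can be seen from a rough count, in units of $\log d$. A vertex that is coloured after a fraction $\tau$ of its neighbours retains entropy $1-a\psi(\theta)\tau$. Deleting the monochromatic edges costs $aL\theta/2$ per vertex. The second inequality in \eqref{eqn:admissible} says that the average entropy covers this cost. The first says that the cost of each edge can be divided between its ends so that every vertex can afford its share.

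\subsection{Proof of Theorem \ref{thm:indep} from Theorem \ref{thm:key}} \label{sec:deduce}

The next lemma will be used again in Section \ref{sec:chromatic}.

\begin{lem} \label{lem:coupling}
Under the hypotheses of Theorem \ref{thm:key}, the graph $G_p$ can be coupled with a random partial $q$-colouring that is proper on $G_p$ and leaves each vertex blank with probability $o(1)$.
\end{lem}

\begin{proof}
Sample $\phi$ from Theorem \ref{thm:key}. Let $G'$ be obtained from $G$ by deleting $M(\phi)$ and keeping each other edge independently with probability $p$. Then $\phi$ is proper on $G'$. Let $P_U$ and $Q_U$ be the laws of the subgraphs induced on $U$ by $G_p$ and by $G'$. We have
\[ \frac{Q_U(H)}{P_U(H)} = \E{e^{L|M_U(\phi)|}\, \ind{M_U(\phi) \cap E(H) = \emptyset}}. \]
Square this identity and average over $H \sim P_U$. The result is the expectation in (b). Jensen's inequality therefore bounds the relative entropy:
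\begin{equation} \label{eqn:KL}
\KL(Q_U \,\|\, P_U) \leq \log \sum_H \frac{Q_U(H)^2}{P_U(H)} \leq \xi |U|.
\end{equation}

Fix a probability vector $\omega$ on $V$. List the vertices as $v_1,\ldots,v_n$ in order of non-increasing weight. Let $B_j$ record the edges of $G_p$ from $v_j$ to $\{v_1,\ldots,v_{j-1}\}$, and let $B'_j$ record the same for $G'$. The variables $B_j$ are independent. We generate the pairs $(B_j,B'_j)$ one after another. At step $j$ we use a maximal coupling between the law of $B_j$ and the conditional law of $B_j'$ given $B'_1,\ldots,B'_{j-1}$. This is a coupling of $G_p$ and $G'$.

Let $k_j$ be the expected relative entropy of that conditional law with respect to the law of $B_j$. Pinsker's inequality gives $\pr{B_j \neq B'_j} \leq \sqrt{k_j}$. By the chain rule and \eqref{eqn:KL}, we have $k_1+\cdots+k_j \leq \xi j$ for every $j$. The Cauchy--Schwarz inequality then gives
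\[ \sum_{i \leq j} \pr{B_i \neq B'_i} \leq j\sqrt{\xi} \qquad \text{for every } j. \]
Since the weights are non-increasing, summation by parts yields
\[ \sum_j \omega(v_j)\,\pr{B_j \neq B'_j} \leq \sqrt{\xi}. \]

Now sample $\phi$ from its conditional law given $G'$, and make $v_j$ blank whenever $B_j \neq B_j'$. The resulting colouring is proper on $G_p$. Indeed, if $v_iv_j$ is an edge of $G_p$ with $i<j$ and $v_j$ is not blank, then $v_iv_j$ is also an edge of $G'$. The expected $\omega$-weight of the blank vertices is at most
\[ \gamma := \max_v \pr{\phi(v)=0} + \sqrt{\xi} = o(1). \]

Finally, consider all couplings of $G_p$ with a partial $q$-colouring that is proper on it. To each coupling associate the vector $z \in [0,1]^V$ of probabilities of being blank. These vectors form a compact convex set. We have shown that for every $\omega$ this set contains a vector with $\sum_v \omega(v) z_v \leq \gamma$. By the minimax theorem it contains a vector with $\max_v z_v \leq \gamma$.
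\end{proof}

To prove Theorem \ref{thm:indep}, choose an admissible pair as follows. For (1), take $\theta=1$ and $a = (1-\eps/4)\,2/L$. For (2), take $a = (1-\eps/4)\,c(p)/p$ and the value of $\theta$ listed after \eqref{eqn:admissible}.

Let $N$ be the largest number of vertices in a $q$-colourable induced subgraph of $G_p$. By Lemma \ref{lem:coupling}, $\E{N} \geq (1-\eps/4)n$ for large $d$. The variable $N$ is a function of the independent variables $B_1,\ldots,B_n$, and changing one of them changes $N$ by at most $1$. The bounded differences inequality \cite{McD} gives
\[ \pr{N < (1-\eps/2)n} \leq e^{-2(\eps/4)^2 n} = e^{-\eps^2 n/8}. \]
Since $\alpha(G_p) \geq N/q$ and $q = (1+o(1))\,d/(a\ell)$, the theorem follows. \qed

\section{A colouring process with discounts: proof of Theorem \ref{thm:key}} \label{sec:process}

Write $\psi = \psi(\theta)$, and set
\[ \kappa = \frac{\psi+L\theta}{2}, \qquad \delta = \frac{1-a\kappa}{L+4}, \qquad \pi = d^{-\delta}, \qquad t = \ell^{-5/2}. \]
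By \eqref{eqn:admissible} we have $\psi \leq \kappa$ and $\delta>0$.

Fix any linear order $\prec$ on $V$. Let $N(v)$ be the neighbourhood of $v$ in $G$, and let $N^-(v)$ and $N^+(v)$ be the sets of earlier and later neighbours. Put $\tau_v = |N^-(v)|/d$, so that $|N^+(v)| \leq (1-\tau_v)d$. The \textbf{cap} of $v$ is
\[ \pi_v = d^{-1+a\psi\tau_v+3\delta}. \]
Since $a\psi\tau_v \leq a\kappa = 1-(L+4)\delta$, we have $\pi_v \leq \pi$.

\subsection{Definition of the process} \label{sec:definition}

We construct a partial colouring $\sigma$ by visiting the vertices in order. Let $\F_v$ be the $\sigma$-algebra generated by the colours of the vertices before $v$. For each colour $c \in \{1,\ldots,q\}$ we define an $\F_v$-measurable number $x(v,c)$, and $v$ receives the colour $c$ with conditional probability $x(v,c)$. With the remaining probability $v$ is blank.

Suppose that the vertices before $v$ have been visited. For $u \prec v$ put
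\[ R_u(c) = \frac{1-(1-\theta)\ind{\sigma(u)=c}}{1-(1-\theta)\,x(u,c)}. \]
These factors are positive, and $\E{R_u(c) \mid \F_u} = 1$. The \textbf{weight} of $c$ at $v$ is
\[ w(v,c) = \frac{1}{q} \prod_{u \in N^-(v)} R_u(c). \]
In particular, $\E{w(v,c)} = 1/q$. Say that $c$ is \textbf{blocked} at $v$ if $\theta<1$ and there are distinct $u,u' \in N(v)$ with
\[ \sum_{z \prec v,\ z \in N(u)\cap N(u')} x(z,c) > t. \]
Let $y(v,c) = w(v,c)$ if $w(v,c) \leq \pi_v$ and $c$ is not blocked at $v$. Otherwise let $y(v,c)=0$. Finally, set
\[ Y_v = \sum_{c} y(v,c), \qquad x(v,c) = \frac{y(v,c)}{\max(1,Y_v)}. \]

Two bounds hold for every outcome of the process. The first is
\begin{equation} \label{eqn:xbound}
x(v,c) \leq \min\{w(v,c),\,\pi_v\}.
\end{equation}
The second is that, if $\theta<1$, then for all distinct vertices $u,u'$,
\begin{equation} \label{eqn:common}
\sum_{z \in N(u)\cap N(u')} x(z,c) \leq t+\pi \leq 2t.
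\end{equation}
Indeed, $c$ is not blocked at the last vertex $z$ that contributes to this sum.

\subsection{Moments of the weights} \label{sec:moments}

For $T \subset V$, let $e(T)$ be the number of edges of $G$ inside $T$.

\begin{lem} \label{lem:products}
For every colour $c$ and every $T \subset V$ with $|T| \leq 3\ell$,
\begin{align}
\E{\prod_{v \in T} w(v,c)} &\leq (1+o(1))\,q^{-|T|}, \label{eqn:wproduct} \\
\pr{\sigma(v)=c \text{ for all } v \in T} &\leq (1+o(1))\,q^{-|T|}\,\theta^{e(T)}. \label{eqn:cproduct}
\end{align}
\end{lem}

\begin{proof}
If $\theta=1$ then $w(v,c)=1/q$, and both claims are immediate. Assume $\theta<1$. Abbreviate $R_z = R_z(c)$ and $x_z = x(z,c)$, and let $j_z = |N^+(z) \cap T|$. Then
\begin{equation} \label{eqn:regroup}
\prod_{v \in T} w(v,c) = q^{-|T|} \prod_{z \in V} R_z^{j_z}.
\end{equation}
If $j \leq 1$ then $\E{R_z^j \mid \F_z} = 1$. If $j \geq 2$ then $R_z^j \leq (1-x_z)^{-j} \leq e^{2jx_z}$, and $j \leq 2\binom{j}{2}$. In both cases
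\begin{equation} \label{eqn:onestep}
\E{R_z^j \mid \F_z} \leq \exp\left\{4\binom{j}{2}x_z\right\}.
\end{equation}
Hence the partial products of $R_z^{j_z}\exp\{-4\binom{j_z}{2}x_z\}$, taken in the order $\prec$, form a supermartingale. By \eqref{eqn:common}, for every outcome,
\[ \sum_z \binom{j_z}{2}x_z \leq \binom{|T|}{2}\cdot 2t \leq 9\,\ell^{-1/2}. \]
This proves \eqref{eqn:wproduct}.

For \eqref{eqn:cproduct}, put $R'_z = R_z^{j_z}$ when $z \notin T$, and $R'_z = R_z^{j_z}\,\ind{\sigma(z)=c}/w(z,c)$ when $z \in T$. By \eqref{eqn:regroup}, the indicator of the event in \eqref{eqn:cproduct} equals $q^{-|T|}\prod_z R'_z$. For $z \notin T$ we use \eqref{eqn:onestep}. For $z \in T$, the bound \eqref{eqn:xbound} gives
\[ \E{R'_z \mid \F_z} = \frac{x_z}{w(z,c)} \left(\frac{\theta}{1-(1-\theta)x_z}\right)^{j_z} \leq \left(\frac{\theta}{1-\pi}\right)^{j_z}. \]
We have $\sum_{z \in T} j_z = e(T) \leq 9\ell^2$, so $(1-\pi)^{-e(T)} = 1+o(1)$. The same supermartingale argument finishes the proof.
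\end{proof}

\begin{lem} \label{lem:sums}
Let $v \in V$, $S \subset V \setminus \{v\}$ and $r = \lceil \ell \rceil$. Then
\[ \E{w(v,c)\,\Big(\sum_{z \in S} x(z,c)\Big)^r} \leq \frac{1+o(1)}{q}\left(\frac{|S|}{q}+r\pi\right)^r. \]
\end{lem}

\begin{proof}
Expand the power as a sum over sequences $(z_1,\ldots,z_r) \in S^r$. By \eqref{eqn:xbound}, we may bound $x(z_i,c)$ by $w(z_i,c)$ at the first occurrence of a vertex, and by $\pi$ at each repetition. By \eqref{eqn:wproduct}, a sequence with $k$ distinct entries then contributes at most $(1+o(1))\,q^{-1-k}\pi^{r-k}$. At each position there are at most $|S|$ ways to choose a new vertex and at most $r$ ways to repeat one. Summing over the sequences gives the bound.
\end{proof}

\subsection{Few vertices are blank or overloaded} \label{sec:few}

\begin{lem} \label{lem:blank}
For every vertex $v$ we have $\pr{\sigma(v)=0} = o(1)$.
\end{lem}

\begin{proof}
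If $\theta=1$ then $w(v,c) = 1/q \leq \pi_v$ for large $d$, so $v$ is never blank. Assume $\theta<1$. Fix a colour $c$, and write $w = w(v,c)$ and $r = \lceil \ell \rceil$. We first show that
\begin{equation} \label{eqn:ymean}
\E{y(v,c)} = \frac{1-o(1)}{q}.
\end{equation}
As $\E{w} = 1/q$, we have to show that blocking and capping remove only $o(1/q)$ from this expectation.

For distinct $u,u' \in N(v)$, the set $S$ of their common neighbours before $v$ has $|S|/q \leq 2a\ell^{-3}$. Lemma \ref{lem:sums}, Markov's inequality and a union bound over $u,u'$ give
\[ \E{w\,\ind{c \text{ is blocked at } v}} \leq \frac{2d^2}{q}\left(\frac{2a\ell^{-3}+r\pi}{\ell^{-5/2}}\right)^r. \]
The fraction in parentheses tends to $0$, so its $r$-th power is eventually below $d^{-3}$. Hence the right side is $o(1/q)$.

Next, let $X = \sum_{u \in N^-(v)} x(u,c)$ and $m = (a\tau_v+\delta)\ell$. Since $|N^-(v)|/q \leq a\tau_v\ell$, Lemma \ref{lem:sums} gives
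\[ \E{w\,\ind{X>m}} \leq \frac{2}{q}\left(\frac{a\tau_v\ell+r\pi}{m}\right)^r \leq \frac{2}{q}\left(\frac{a}{a+\delta}+o(1)\right)^r = o(1/q). \]

It remains to treat the event $\{w>\pi_v,\ X \leq m\}$. For $0<s<1$ and $x = x(u,c)$,
\[ \E{R_u(c)^{1+s} \mid \F_u} = \frac{1-(1-\theta^{1+s})x}{(1-(1-\theta)x)^{1+s}} \leq \exp\{(g(s)+2\pi)\,x\}, \]
where $g(s) = s(1-\theta)-\theta+\theta^{1+s}$. Here we used $-\log(1-b) \leq b+b^2$ for $0 \leq b \leq 1/2$. Note that $g(0)=0$ and $g'(0)=\psi$. Put $\lambda = \psi+\delta/(a+\delta)$, and fix $s$ with $g(s)<s\lambda$. For large $d$ we have $g(s)+2\pi \leq s\lambda$, and therefore
\[ \E{(qw)^{1+s}e^{-s\lambda X}} \leq 1. \]
Since $\psi \leq 1$ and $\tau_v \leq 1$, we have $\lambda m \leq (a\psi\tau_v+2\delta)\ell$. Also $q\pi_v \geq d^{a\psi\tau_v+3\delta}/(a\ell)$. Consequently,
\[ \E{qw\,\ind{w>\pi_v,\ X \leq m}} \leq \left(\frac{e^{\lambda m}}{q\pi_v}\right)^s \leq (a\ell\, d^{-\delta})^s = o(1). \]
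This proves \eqref{eqn:ymean}, and so $\E{Y_v} = 1-o(1)$.

Now let $c \neq c'$. With $x = x(u,c)$ and $x' = x(u,c')$,
\[ \E{R_u(c)R_u(c') \mid \F_u} = \frac{1-(1-\theta)(x+x')}{(1-(1-\theta)x)(1-(1-\theta)x')} \leq 1. \]
Thus $\E{w(v,c)w(v,c')} \leq q^{-2}$. Together with $y(v,c)^2 \leq \pi\,w(v,c)$, this gives $\E{Y_v^2} \leq 1+\pi$. It follows that $\E{(Y_v-1)^2} = o(1)$. The probability that $v$ is blank equals $\E{\max(1-Y_v,0)}$, which is therefore $o(1)$.
\end{proof}

Let $D_v^-$ and $D_v^+$ count the earlier and the later neighbours $u$ of $v$ with $\sigma(u)=\sigma(v) \neq 0$. Set
\[ m_v^- = (\theta a\tau_v+\delta)\,\ell, \qquad m_v^+ = (\theta a(1-\tau_v)+\delta)\,\ell. \]
Call $v$ \textbf{overloaded} if $D_v^->m_v^-$ or $D_v^+>m_v^+$.

\begin{lem} \label{lem:overloaded}
Each vertex is overloaded with probability $o(1)$.
\end{lem}

\begin{proof}
Fix an integer $k \geq 1$. A set consisting of $v$ and $k$ of its neighbours spans at least $k$ edges. Summing \eqref{eqn:cproduct} over such sets and over the colours gives
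\[ \E{D_v^-(D_v^--1)\cdots(D_v^--k+1)} \leq (1+o(1))\left(\frac{\theta\,|N^-(v)|}{q}\right)^k \leq (1+o(1))(\theta a\tau_v\ell)^k. \]
By Markov's inequality,
\[ \pr{D_v^->m_v^-} \leq (1+o(1))\left(\frac{\theta a\tau_v\ell}{m_v^--k}\right)^k \leq \left(\frac{a}{a+\delta}\right)^k+o(1). \]
The same bound holds for $D_v^+$, with $1-\tau_v$ in place of $\tau_v$. As $k$ is arbitrary, the lemma follows.
\end{proof}

Define $\phi$ from $\sigma$ by making all overloaded vertices blank. Lemmas \ref{lem:blank} and \ref{lem:overloaded} give part (a) of Theorem \ref{thm:key}.

\subsection{Conclusion of the proof of Theorem \ref{thm:key}} \label{sec:overlap}

We prove (b) conditionally on $\phi$. Let $H$ be the graph on $U$ with edge set $M_U(\phi)$, and let $e_H(T)$ be its number of edges inside $T$. In $H$, every vertex $v$ has at most $m_v^-$ earlier neighbours and at most $m_v^+$ later ones. In particular, the degrees of $H$ are at most $\Delta := (a+2\delta)\ell$.

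We divide the cost $L$ of each edge of $H$ between its ends. Let
\[ \beta = \frac{1}{2}\left(1-\frac{\psi}{L\theta}\right), \]
which lies in $[0,1/2]$ by \eqref{eqn:admissible}. Charge $\beta L$ to the later end and $(1-\beta)L$ to the earlier end. We have $L\theta(1-\beta)=\kappa$ and $L\theta(2\beta-1)=-\psi$. So the total charge of $v$ is at most
\[ h_v := \beta L\,m_v^- + (1-\beta)L\,m_v^+ = (a\kappa-a\psi\tau_v+L\delta)\,\ell. \]
It follows that $L\,e_H(T) \leq \sum_{v \in T} h_v$ for every $T \subset U$. The caps were chosen so that
\begin{equation} \label{eqn:balance}
\pi_v\,e^{h_v} = d^{-1+a\kappa+(L+3)\delta} = d^{-\delta} \qquad \text{for every } v.
\end{equation}

Call $T \subset U$ a \textbf{cluster} if $|T| \geq 2$ and $T$ is connected in $H$. Let $T^\circ$ be $T$ without its first vertex, and define
\[ W(T) = e^{L\,e_H(T)} \prod_{v \in T^\circ} \pi_v. \]
Since $e_H(T) \leq |T^\circ|+e_H(T^\circ)$, the identity \eqref{eqn:balance} gives
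\begin{equation} \label{eqn:clusterweight}
W(T) \leq \big(e^L d^{-\delta}\big)^{|T|-1}.
\end{equation}

Consider the graph on $U$ with edge set $M_U(\phi)\cap M_U(\phi')$. Its components with at least two vertices are disjoint clusters, and $\phi'$ is constant and nonzero on each of them. Hence
\[ e^{L|M_U(\phi)\cap M_U(\phi')|} \leq \sum_{\mathcal{T}}\ \prod_{T \in \mathcal{T}} e^{L\,e_H(T)}\,\ind{\phi' \text{ is constant and nonzero on } T}, \]
where $\mathcal{T}$ ranges over all families of pairwise disjoint clusters, including the empty one.

Fix $\mathcal{T}$, and run the process $\sigma'$ from which $\phi'$ is obtained. When we reach a vertex $v \in T^\circ$ with $T \in \mathcal{T}$, the first vertex of $T$ has already been visited. By \eqref{eqn:xbound}, the conditional probability that $v$ receives the same nonzero colour is at most $\pi_v$. Therefore
\[ \E{e^{L|M_U(\phi)\cap M_U(\phi')|} \,\Big|\, \phi} \leq \sum_{\mathcal{T}} \prod_{T \in \mathcal{T}} W(T) \leq \exp\Big\{\sum_T W(T)\Big\}, \]
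where the last sum is over all clusters.

A cluster with $j+1$ vertices is the range of a walk of length $2j$ in $H$, obtained by traversing a spanning tree. So there are at most $|U|\Delta^{2j}$ such clusters. By \eqref{eqn:clusterweight},
\[ \sum_T W(T) \leq \xi\,|U|, \qquad \text{where } \xi = \sum_{j \geq 1} \big(\Delta^2 e^L d^{-\delta}\big)^j = o(1). \]
This proves (b). \qed

\section{The chromatic number of random subgraphs} \label{sec:chromatic}

Lemma \ref{lem:coupling} colours almost all vertices of $G_p$, whatever the size of $G$. To colour all of them, some bound on the size is necessary. For example, if $G$ consists of enough disjoint cliques, then one of them survives intact in $G_p$.

\begin{thm} \label{thm:chromatic}
For all $p,\eps \in (0,1)$ there are $\eta>0$ and $d_0$ with the following property. Let $d \geq d_0$, and let $G$ be a graph on $n$ vertices with maximum degree at most $d$ and $\log n \leq d^\eta$. Then each of the following holds with probability at least $1-e^{-d^\eta}$.
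\begin{enumerate}
\item With no further assumption on $G$,
\[ \chi(G_p) \leq (1+\eps)\,\frac{Ld}{2\log d}\,. \]
\item If the codegree of $G$ is at most $d/\log^4 d$, then
\[ \chi(G_p) \leq (1+\eps)\,\frac{pd}{c(p)\log d}\,. \]
\end{enumerate}
\end{thm}

The examples after Theorem \ref{thm:indep} show that (1) is sharp for every $p$, and that (2) is sharp for $p \leq p_0$. The two sheets of a random $2$-lift induce the same copy of $G_{1/2}$. Under the hypotheses of (2), almost every $2$-lift of $G$ therefore has chromatic number at most $(1+\eps)\,d/(2\log d)$.

The proof reveals the edges in two rounds, in the spirit of the expose-and-merge method of Matula \cite{Mat} and {\L}uczak \cite{Luc}. Fix an admissible pair $(\theta,a)$, with $\theta=1$ in case (1), and a constant $0<\eta\leq 1/10$. We show that with the stated probability
\begin{equation} \label{eqn:colourcount}
\chi(G_p) \leq \left(\frac{1+\eta}{a(1-2\eta)}+4L\eta+o(1)\right)\frac{d}{\ell}\,.
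\end{equation}
The theorem follows by taking $a$ close to $2/L$ or to $c(p)/p$, and then $\eta$ small.

\subsection{Colouring the parts of a partition} \label{sec:parts}

Let $k = \lceil d^{2\eta} \rceil$ and $d' = (1+\eta)d/k$. There is a partition of $V$ into parts $V_1,\ldots,V_k$ such that every vertex has at most $d'$ neighbours in each part. In case (2) we may also require that any two vertices have at most $2d/(k\ell^4)$ common neighbours in each part.

To see this, assign the vertices to parts independently and uniformly. By the Chernoff bound, each of the at most $2n^2k$ requirements fails with probability at most $\exp\{-\eta^2 d/(3k\ell^4)\}$. Since $d/k \geq d^{4/5}/2$ and $\log n \leq d^{1/10}$, a union bound shows that a suitable partition exists.

We have $2d/(k\ell^4) \leq 2d'/\log^4 d'$. So Lemma \ref{lem:coupling} applies to each induced subgraph $G[V_i]$, with $d'$ in place of $d$. Apply it independently to the $k$ parts, using disjoint sets of colours. The number of colours used is at most
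\[ k\left\lceil \frac{d'}{a\log d'} \right\rceil \leq \left(\frac{1+\eta}{a(1-2\eta)}+o(1)\right)\frac{d}{\ell}\,. \]
So far we have only looked at edges inside the parts.

Let $A$ be the set of blank vertices. For large $d$, each vertex belongs to $A$ with probability at most $\eta/2$. For a fixed vertex $v$, the variables $|N(v)\cap A \cap V_i|$ with $1 \leq i \leq k$ are independent. They take values in $[0,2d/k]$, and their sum has mean at most $\eta d/2$. Hoeffding's inequality gives
\[ \pr{|N(v)\cap A| > \eta d} \leq e^{-\eta^2 k/8}. \]
We have $k \geq d^{2\eta}$ and $\log n \leq d^\eta$. Hence, with probability at least $1-\frac12 e^{-d^\eta}$,
\begin{equation} \label{eqn:leftover}
|N(v)\cap A| \leq \eta d \qquad \text{for all } v \in V.
\end{equation}

\subsection{Colouring the remaining vertices} \label{sec:leftover}

Condition on the first round and assume \eqref{eqn:leftover}. The edges of $G$ between different parts are still present independently with probability $p$. We colour $A$ greedily with $q' = \lceil 4L\eta d/\ell \rceil$ new colours. When we reach a vertex $v$, we reveal the edges from $v$ to the earlier vertices of $A$ in other parts.

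At most $d'$ of the new colours appear on $G$-neighbours of $v$ in its own part. By \eqref{eqn:leftover}, at most $q'/2$ of them appear on more than $\ell/(2L)$ of the $G$-neighbours of $v$. Since $d' = o(q')$, at least $q'/4$ colours are of neither kind. Each of these is available for $v$ with probability at least
\[ (1-p)^{\ell/(2L)} = d^{-1/2}. \]
These events involve disjoint sets of unrevealed edges, so they are independent. Thus the procedure fails at $v$ with probability at most $\exp\{-q'd^{-1/2}/4\} \leq \exp\{-d^{1/3}\}$.

A union bound over $v$ shows that all of $A$ is coloured, except with probability at most $\frac12 e^{-d^\eta}$. This proves \eqref{eqn:colourcount} and Theorem \ref{thm:chromatic}. \qed

\section{Concluding remarks} \label{sec:conclusion}

The central question remains whether every $d$-regular graph of large girth has independence ratio at least $(2-o(1))(\log d)/d$. Theorem \ref{thm:indep} shows that graphs attaining Shearer's bound, if they exist, are fragile. Deleting a small fraction $\eps$ of their edges at random multiplies the independence ratio by at least about $1+\log\log(1/\eps)/\log(1/\eps)$, while the degree changes only by the factor $1-\eps$. A natural intermediate problem is to prove part (2) of Theorem \ref{thm:indep} with the constant $2$ for every $p<1$. Our method stops at $p_0$, because beyond it the last vertices in the order run out of entropy when $\theta=1-p$.

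A second problem is to replace the codegree assumption by triangle-freeness. In a triangle-free graph the weights of the two ends of an edge are still uncorrelated, but the weights inside a neighbourhood may fluctuate together. For such graphs part (1) gives the constant $2p/L$, which equals $1/\log 2 > 1.44$ at $p=1/2$. Do almost all spanning subgraphs of every triangle-free graph attain the constant $2$?

\end{document}
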